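\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\W{\mathcal W}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[A Cohen--Macaulay criterion for Weyl subarrangements]{A Cohen--Macaulay criterion for free subarrangements of Weyl arrangements}
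\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the free subarrangements of a finite Coxeter arrangement, in a way that does not depend on the type. The omitted hyperplanes are glued along irreducible parabolic subgroups into a reduced affine scheme, and the subarrangement is free if and only if this scheme is Cohen--Macaulay. Its depth gives the projective dimension of the module of logarithmic forms, and its equations give bases in the free case. We deduce a topological obstruction to freeness in all types. In type $A$ the scheme is defined by a Stanley--Reisner ideal, and the criterion identifies Stanley's theorem on graphic arrangements with Fr\"oberg's theorem on edge ideals. The criterion also applies to every arrangement over a finite field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which subarrangements of a Weyl arrangement are free? Abe, Barakat, Cuntz, Hoge, and Terao proved that every lower ideal of the root poset defines a free arrangement (\cite{ABCHT}). Enokizono, Horiguchi, Nagaoka, and Tsuchiya constructed uniform bases for these ideal arrangements (\cite{EHNT}), and by \cite{AHMMS} such bases present the cohomology rings of regular nilpotent Hessenberg varieties. The constructions of \cite{ABCHT,EHNT} add the roots in order of height, so they do not apply to a general set of roots.

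For general subarrangements the known answers depend on the type. In type $A$, Stanley showed that the free subarrangements correspond to chordal graphs (see \cite{EdR}). Edelman and Reiner treated the arrangements between $A_{n-1}$ and $B_n$ (\cite{EdR}), and type $B$ is studied in terms of signed graphs in \cite{TypeB}. Slofstra characterized the free inversion arrangements by pattern avoidance (\cite{Sl}). We give one criterion for all subarrangements in all types, including $H_3$ and $H_4$.

Let $\W$ be the reflection arrangement of an irreducible finite Coxeter group $W$ of rank $n\ge2$ in the complex reflection representation $V$, and let $S=\C[V]$. A \textbf{pencil} is the set of all hyperplanes of $\W$ containing a given flat of codimension two. We consider the tuples $(f_H)_{H\in\W}$, where $f_H$ is a polynomial function on $H$, with the following property: on every \emph{proper} subset of a pencil, the $f_H$ are the restrictions of one polynomial on $V$. These tuples form a reduced graded ring $R$. For $\B\subset\W$ we denote by $R_\B$ the image of $R$ under the projection to the coordinates in $\B$. The scheme $\Spec R_\B$ is a union of copies of the hyperplanes in $\B$. Two of them meet over a point $v$ exactly when their reflections lie in the same irreducible factor of the stabilizer of $v$.

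\begin{theorem}\label{thm:intro1}
Let $\A\subsetneq\W$ and $\B=\W\setminus\A$. The module $\Omega^1(\A)$ of logarithmic $1$-forms satisfies
\[
\pd_S\Omega^1(\A)=\dim R_\B-\depth R_\B .
\]
In particular, $\A$ is free if and only if $R_\B$ is Cohen--Macaulay.
\end{theorem}

The full statement is Theorem~\ref{thm:main}. It also gives the exponents and bases, and it identifies $D(\A)/D(\W)$ with the canonical module of $R_\B$.

Terao's classical criterion also expresses freeness as a Cohen--Macaulay property, namely that of the Jacobian ring. That ring is non-reduced along every pencil of three or more hyperplanes. The ring $R_\B$ is reduced, and the way its components meet is read off from $W$. This lets us bound its depth combinatorially. Let $P_\B$ be the poset of proper irreducible parabolic subgroups of $W$ which contain the reflection in some hyperplane of $\B$.

\begin{theorem}\label{thm:intro2}
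If $\widetilde H^i(P_\B;\C)\neq0$, then $\pd_S\Omega^1(\A)\ge n-2-i$. In particular, if $\A$ is free, then the reduced cohomology of $P_\B$ is concentrated in degree $n-2$.
\end{theorem}

The closest earlier work is that of Granger, Mond, and Schulze (\cite{GMS}). They found a Cohen--Macaulay partial normalization of the whole Coxeter arrangement, using the Frobenius manifold structure and duality of fractional ideals. The ring structure on logarithmic residues, in the Coxeter case, is due to them. What we add is the elementary description by pencils, which works beyond Coxeter groups, the use of unions of components to study subarrangements, and Theorem~\ref{thm:intro2}. In type $A$, connections between logarithmic vector fields and face rings were studied by Abe, K\"uhne, M\"ucksch, and M\"uhlherr (\cite{AKMM}). Homological obstructions to freeness go back to Yuzvinsky (\cite{Yu}). His are built from the hyperplanes of $\A$, and ours from the omitted ones.

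These results fall short of a combinatorial classification. The condition in Theorem~\ref{thm:intro2} is only a necessary one, and we do not obtain a list of the free subarrangements in the exceptional types. We also do not decide Terao's conjecture in characteristic zero; over $\mathbb F_{121}$ it has been disproved by Tsujie (\cite{Ts}).

Section~\ref{sec:res} recalls logarithmic forms and their residues. Section~\ref{sec:ring} introduces $R$ and contains the key proposition. The criterion is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:intro2} in Section~\ref{sec:top}. In Section~\ref{sec:ex} we discuss types $A$ and $D$ and return to ideal arrangements.

\section{Logarithmic forms and residues}\label{sec:res}

Our reference for arrangements is \cite{OT}. Let $V$ be a vector space of dimension $n\ge2$ over a field $\K$. Let $S=\mathrm{Sym}(V^*)$, with homogeneous maximal ideal $\m$. For a central arrangement $\A$ we choose defining forms $\alpha_H$ and put $Q(\A)=\prod_{H\in\A}\alpha_H$. We write $\A_X$ for the set of hyperplanes containing a flat $X$, and $\A^H$ for the restriction to $H\in\A$.

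Let $\Omega^1$ be the module of polynomial $1$-forms. The \textbf{logarithmic derivation module} and the \textbf{module of logarithmic forms} are
\begin{align*}
D(\A)&=\{\theta\in\mathrm{Der}\,S\mid\theta(\alpha_H)\in S\alpha_H\text{ for all }H\in\A\},\\
\Omega^1(\A)&=\{\omega\in Q(\A)^{-1}\Omega^1\mid d\alpha_H\wedge\omega\text{ has no pole along }H\text{, for all }H\in\A\}.
\end{align*}
We give $dx_i$ and $\partial/\partial x_i$ degree zero. The two modules are dual to each other. Hence $\A$ is free with exponents $(d_1,\dots,d_n)$ if and only if $\Omega^1(\A)$ has a homogeneous basis of degrees $-d_1,\dots,-d_n$.

At the generic point of $H$, a form $\omega\in\Omega^1(\A)$ can be written as $g\,d\alpha_H/\alpha_H+\eta$ with $g$ and $\eta$ regular. Its \textbf{residue} $\res_H\omega=g|_H$ is a rational function on $H$. It vanishes exactly when $\omega$ has no pole along $H$. Thus for $\A\subset\W$ we have
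\begin{equation}\label{eq:kernel}
\Omega^1(\A)=\{\omega\in\Omega^1(\W)\mid\res_H\omega=0\text{ for all }H\in\W\setminus\A\}.
\end{equation}
For an arrangement $\W$ and $H\in\W$ we put
\[
b_H=\frac{(Q(\W)/\alpha_H)|_H}{Q(\W^H)}\in S/(\alpha_H).
\]
This polynomial has degree $|\W|-|\W^H|-1$, and it vanishes to order $|\W_X|-2$ along each $X\in\W^H$. The following bound on poles is well known (cf.\ \cite{Zi}).

\begin{lemma}\label{lem:poles}
For $\omega\in\Omega^1(\W)$ we have $b_H\res_H\omega\in S/(\alpha_H)$.
\end{lemma}

\begin{proof}
Choose coordinates with $x_1=\alpha_H$ and write $Q(\W)\omega=\sum_ig_i\,dx_i$. Then $g_2,\dots,g_n$ are divisible by $x_1$, and $\res_H\omega=g_1|_H/(Q(\W)/\alpha_H)|_H$. For $H'\ne H$, the coefficients of $d\alpha_{H'}\wedge Q(\W)\omega$ vanish on $H'$. On $H\cap H'$ they are the coefficients of $g_1\,d\alpha_{H'}\wedge dx_1$. Therefore $g_1$ vanishes on $H\cap H'$, and $Q(\W^H)$ divides $g_1|_H$.
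\end{proof}

\begin{definition}
An arrangement $\W$ is \textbf{ambient} if it is free with exponents $e_1\le\dots\le e_{n-1}<e_n$, and $\W^H$ is free with exponents $(e_1,\dots,e_{n-1})$ for every $H\in\W$.
\end{definition}

\begin{example}\label{ex:ambient}
The following arrangements are ambient.
\begin{enumerate}
\item An irreducible finite Coxeter arrangement of rank $n$. This is a theorem of Orlik, Solomon, and Terao (\cite{OST}).
\item The reflection arrangement of $G(r,1,n)$ for $r\ge2$. Here $e_i=1+(i-1)r$, and each $\W^H$ is the arrangement of $G(r,1,n-1)$.
\item The arrangement of all hyperplanes in $\mathbb F_q^n$. Here $e_i=q^{i-1}$, and each $\W^H$ consists of all hyperplanes of $H$.
\end{enumerate}
\end{example}

From now on $\W$ is ambient, and $\omega_1,\dots,\omega_n$ is a homogeneous basis of $\Omega^1(\W)$ with $\deg\omega_i=-e_i$. We write $\doteq$ for equality up to a non-zero scalar.

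\begin{lemma}\label{lem:top}
For every $H\in\W$ we have $\res_H\omega_n\doteq 1/b_H$.
\end{lemma}

\begin{proof}
By Terao's addition--deletion theorem (\cite[Theorem~4.51]{OT}), $\W\setminus\{H\}$ is free with exponents $(e_1,\dots,e_{n-1},e_n-1)$. So it has no non-zero logarithmic form of degree $-e_n$, and $\res_H\omega_n\ne0$ by \eqref{eq:kernel}. This residue has degree $1-e_n$, and $b_H$ has degree $e_n-1$. By Lemma~\ref{lem:poles} their product is a non-zero constant.
\end{proof}

\section{The pencil ring}\label{sec:ring}

Put $N=\prod_{H\in\W}S/(\alpha_H)$, and let $\varepsilon_H\in N$ be the idempotent of the factor indexed by $H$.

\begin{definition}\label{def:R}
The \textbf{pencil ring} $R$ is the set of all $f=(f_H)\in N$ with the following property. For each flat $X$ of codimension two and each $H\in\W_X$, there is $g\in S$ such that $f_{H'}=g|_{H'}$ for all $H'\in\W_X\setminus\{H\}$.
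\end{definition}

It is immediate that $R$ is a graded $S$-subalgebra of $N$. A pencil with two members imposes no condition. A pencil with three members imposes the condition that the three functions agree on $X$. Hence, for a simply-laced root system,
\[
R=\{(f_\alpha)_{\alpha\in\Phi^+}\mid f_\alpha=f_\beta\text{ on }H_\alpha\cap H_\beta\text{ whenever }\langle\alpha,\beta\rangle\ne0\}.
\]

By Lemmas~\ref{lem:poles} and \ref{lem:top} we can define an $S$-linear map
\[
\rho\colon\Omega^1(\W)\to N,\qquad
\rho(\omega)=\left(\frac{\res_H\omega}{\res_H\omega_n}\right)_{H\in\W}.
\]
It raises degrees by $e_n$, its kernel is $\Omega^1$, and $\rho(\omega_n)=1$.

\begin{proposition}\label{prop:key}
The image of $\rho$ is $R$.
\end{proposition}

\begin{proof}
Let $R'$ be the image. For a flat $X$ of codimension two, let $\p_X$ be its prime ideal.

\smallskip\noindent
\textit{Claim 1. An element $f\in N$ lies in $R'$ if and only if it lies in $R'_{\p_X}$ for all such $X$.}

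It suffices to show that every associated prime $\p$ of $N/R'$ is some $\p_X$. Both $N$ and $R'\cong\Omega^1(\W)/\Omega^1$ have projective dimension one. If $\p$ has height at least three, then $N_\p$ and $R'_\p$ are zero or have depth at least two, so $\p$ is not associated to $N/R'$. If $\p$ has height at most two and is not of the form $\p_X$, then it contains at most one $\alpha_H$. In that case $N_\p=S_\p\cdot1=R'_\p$. This proves Claim~1.

\smallskip
Fix $X$, and put $\p=\p_X$ and $m=|\W_X|$. Note that $N_\p$ involves only the factors indexed by $\W_X$.

\smallskip\noindent
\textit{Claim 2. For each $H\in\W_X$ we have $R'_\p=S_\p\cdot1+S_\p\cdot b_H\varepsilon_H$.}

Take coordinates $x,y,z_3,\dots,z_n$ with $X=\{x=y=0\}$. By Saito's criterion, $\Omega^1(\W)_\p=\Omega^1(\W_X)_\p$ has the basis
\[
\tau=\frac{x\,dy-y\,dx}{Q(\W_X)},\qquad\frac{d\alpha_H}{\alpha_H},\qquad dz_3,\ \dots,\ dz_n.
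\]
Let $a\in S_\p$ be the coefficient of $\tau$ in $\omega_n$, and let $H'\in\W_X\setminus\{H\}$. Then $\res_{H'}\omega_n=a|_{H'}\res_{H'}\tau$. Both residues have a pole of order exactly $m-2$ along $X$: the first by Lemma~\ref{lem:top}, and the second by homogeneity in $x,y$. Hence $a$ is a unit, and we may replace $\tau$ by $\omega_n$ in the basis. Since $\rho(\omega_n)=1$ and $\rho(d\alpha_H/\alpha_H)\doteq b_H\varepsilon_H$, Claim~2 follows.

\smallskip
Let $f\in R'$ and $H\in\W_X$. By Claim~2, the class of $f$ in the cokernel of
\[
S\to\prod_{H'\in\W_X\setminus\{H\}}S/(\alpha_{H'})
\]
vanishes after localization at $\p$. This cokernel is $M\otimes_\K\K[z_3,\dots,z_n]$ for a graded $\K[x,y]$-module $M$ of finite length, so it embeds in its localization. Therefore the class of $f$ is zero. As $X$ and $H$ were arbitrary, $f\in R$.

Conversely, let $f\in R$ and choose distinct $H,H'\in\W_X$. Let $g$ and $g'$ interpolate $f$ on $\W_X\setminus\{H\}$ and $\W_X\setminus\{H'\}$ respectively. In $N_\p$ we have
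\[
f=g\cdot1+(g'-g)\varepsilon_H.
\]
The polynomial $g'-g$ is divisible by the defining forms of the other $m-2$ members of $\W_X$. So its restriction to $H$ vanishes to order at least $m-2$ along $X$, and is a multiple of $b_H$ in $(S/(\alpha_H))_\p$. Thus $f\in R'_\p$ by Claim~2, and $f\in R'$ by Claim~1.
\end{proof}

In particular, $R$ is generated as an $S$-module by the elements $\rho_i=\rho(\omega_i)$ of degrees $e_n-e_i$, and its part of degree zero is $\K$. For Coxeter groups these generators have a closed form.

\begin{proposition}\label{prop:gauss}
Let $\W$ be an irreducible Coxeter arrangement. Let $P_1,\dots,P_n$ be basic invariants with $\deg P_i=e_i+1$, and write $Q(\W)^2=\Delta(P_1,\dots,P_n)$. If $\omega_1,\dots,\omega_n$ is dual to the basis $\operatorname{grad}P_1,\dots,\operatorname{grad}P_n$ of $D(\W)$, then
\[
\rho_i=\left(\frac{\partial\Delta/\partial P_i}{\partial\Delta/\partial P_n}\bigg|_H\right)_{H\in\W}.
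\]
\end{proposition}

\begin{proof}
The invariant inner product identifies $\omega_i$ with the rational vector field $\partial/\partial P_i$, which has at most simple poles. Let $\alpha=\alpha_H$ have length one. Then $\res_H\omega_i=(\alpha\,\partial\alpha/\partial P_i)|_H$. Writing $\Delta=\alpha^2u$, we obtain $(\partial\Delta/\partial P_i)|_H=2u|_H\res_H\omega_i$. Now divide by the same equality for $i=n$.
\end{proof}

\section{Main theorem}\label{sec:main}

For a non-empty subset $\B\subset\W$, let $R_\B$ be the image of $R$ in $\prod_{H\in\B}S/(\alpha_H)$. It is a reduced graded ring of dimension $n-1$, finite over $S$. Let $\theta_1,\dots,\theta_n$ be the basis of $D(\W)$ dual to $\omega_1,\dots,\omega_n$.

\begin{theorem}\label{thm:main}
Let $\W$ be an ambient arrangement, $\A\subsetneq\W$, and $\B=\W\setminus\A$.
\begin{enumerate}
\item There is an isomorphism of graded $S$-modules $\Omega^1(\W)/\Omega^1(\A)\cong R_\B(e_n)$. Up to a shift, $D(\A)/D(\W)$ is the canonical module of $R_\B$.
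\item We have $\pd_S\Omega^1(\A)=n-1-\depth R_\B$. In particular, $\A$ is free if and only if $R_\B$ is Cohen--Macaulay.
\item Suppose that $R_\B$ is Cohen--Macaulay. The $S$-linear relations among $\rho_1,\dots,\rho_n$ in $R_\B$ form a free module of rank $n$. Let the rows of $M\in S^{n\times n}$ be a homogeneous basis of it. Then the derivations
\[
\psi_i=\sum_{j=1}^n(M^{-1})_{ji}\,\theta_j\qquad(1\le i\le n)
\]
form a basis of $D(\A)$. The exponents $d_1,\dots,d_n$ of $\A$ are determined by
\begin{equation}\label{eq:hilb}
(1-t)^n\Hilb(R_\B;t)=\sum_{i=1}^n\bigl(t^{e_n-e_i}-t^{e_n-d_i}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} and \eqref{eq:kernel}, we have an exact sequence
\begin{equation}\label{eq:ses}
0\to\Omega^1(\A)\to\Omega^1(\W)\to R_\B(e_n)\to0 .
\end{equation}
The middle term is free and the last term is a torsion module. Dualizing gives
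\[
0\to D(\W)\to D(\A)\to\Ext^1_S(R_\B(e_n),S)\to0 .
\]
As $R_\B$ is a finite $S$-algebra of dimension $n-1$, the last term is its canonical module up to a shift. This proves (1).

The module $R_\B$ is not free, so \eqref{eq:ses} gives $\pd_S\Omega^1(\A)=\pd_SR_\B-1$. Now (2) follows from the Auslander--Buchsbaum formula.

By \eqref{eq:ses}, the module of relations in (3) is $\Omega^1(\A)$, written in the basis $\omega_1,\dots,\omega_n$. So the forms $\sum_jM_{ij}\omega_j$ are a basis of $\Omega^1(\A)$, and the $\psi_i$ are the dual basis. Taking Hilbert series in \eqref{eq:ses} gives \eqref{eq:hilb}.
\end{proof}

Theorem~\ref{thm:intro1} is the case of Example~\ref{ex:ambient}(1). By Example~\ref{ex:ambient}(3), the theorem applies as well to every arrangement over a finite field other than the full one.

\begin{example}
Suppose that $\B$ contains no pencil. The ring $S/(Q(\B))$ is Cohen--Macaulay. So, as in Claim~1, a tuple indexed by $\B$ lies in this ring as soon as it does so at each $\p_X$. Definition~\ref{def:R} then gives $R_\B=S/(Q(\B))$. Hence $\A$ is free with exponents $(e_1,\dots,e_{n-1},e_n-|\B|)$.
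\end{example}

\section{A topological obstruction to freeness}\label{sec:top}

In this section $\W$ is the arrangement of an irreducible Coxeter group $W$, and $\K=\C$. Each projection $R\to S/(\alpha_H)$ is surjective, so it defines a closed subscheme $Y_H\cong H$ of $\Spec R$. We have $\Spec R_\B=\bigcup_{H\in\B}Y_H$.

Call two distinct hyperplanes \textbf{adjacent} if their pencil has at least three members. For a prime $\p$ of $S$, the set $\W_\p=\{H\mid\alpha_H\in\p\}$ is the arrangement of a parabolic subgroup. Its connected components under adjacency are the arrangements of the irreducible factors. Indeed, non-orthogonal hyperplanes are adjacent, and two hyperplanes from different factors form a pencil by themselves.

\begin{lemma}\label{lem:glue}
Let $H,H'\in\W_\p$. The points of $Y_H$ and $Y_{H'}$ over $\p$ coincide if and only if $H$ and $H'$ lie in the same component of $\W_\p$. In that case $f_H\equiv f_{H'}$ modulo $\p$ for all $f\in R$.
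\end{lemma}

\begin{proof}
If $H$ and $H'$ are adjacent, then $\{H,H'\}$ is a proper subset of a pencil. So $f_H=f_{H'}$ on $H\cap H'$ for all $f\in R$. Following a path of adjacent hyperplanes gives the congruence, and hence the coincidence of the points.

Conversely, let $\mathcal C$ be the component of $H$, and let $g=\prod_{H''\notin\W_\p}\alpha_{H''}$. Let $f\in N$ be equal to $g$ on the hyperplanes of $\mathcal C$, and to zero on all others. We check that $f\in R$. A pencil in $\W_\p$ with at least three members lies in one component, so on it $f$ is interpolated by $g$ or by $0$. A pencil not contained in $\W_\p$ has at most one member in $\W_\p$, and $g$ vanishes on the others. So again $f$ is interpolated by $g$ or by $0$. As $g\notin\p$, the function $f$ separates the two points when $H'\notin\mathcal C$.
\end{proof}

We identify a parabolic subgroup with its fixed space. Then $P_\B$ is the set of flats $X\ne0$ such that $\W_X$ is connected and meets $\B$. It is ordered by inclusion of the sets $\W_X$. The cohomology of a poset means that of its order complex.

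\begin{theorem}\label{thm:top}
For every $i\ge0$, the part of degree zero of the local cohomology satisfies
\[
\dim H^{i+1}_\m(R_\B)_0\ \ge\ \dim\widetilde H^i(P_\B;\C).
\]
\end{theorem}

The proof is the comparison of the constant sheaf with the structure sheaf that is familiar from dual complexes of normal crossing varieties.

\begin{proof}
Let $U$ be $\Spec R_\B$ with its unique point over $\m$ removed, in the Zariski topology. For $X\in P_\B$ choose $H\in\B\cap\W_X$. By Lemma~\ref{lem:glue}, the surjection $R_\B\to\C[X]$, $f\mapsto f_H|_X$, does not depend on $H$. It defines a non-empty irreducible closed subscheme $U_X\cong X\setminus\{0\}$ of $U$. If $X\le X'$, then $U_{X'}\subset U_X$.

Let $y\in U$ lie on $Y_H$, over the prime $\p$. By Lemma~\ref{lem:glue}, we have $y\in U_X$ if and only if $\W_X$ is contained in the component of $H$ in $\W_\p$. That component is an element of $P_\B$, because $\p\ne\m$. Thus the subposet $\{X\mid y\in U_X\}$ has a greatest element.

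Consider the complexes of sheaves on $U$ with terms
\[
\mathcal K^j=\bigoplus_{X_0<\dots<X_j}\C_{U_{X_j}},\qquad
\mathcal L^j=\bigoplus_{X_0<\dots<X_j}\mathcal O_{U_{X_j}},
\]
whose differentials are the alternating sums of restriction maps. The stalk of $\mathcal K^\bullet$ at $y$ is the cochain complex of the subposet above, which is a cone. So $\C_U\to\mathcal K^\bullet$ is a resolution. It is flasque, since each $U_X$ is irreducible. Hence $H^i(U,\C_U)=H^i(P_\B;\C)$.

The hypercohomology of $\mathcal L^\bullet$ is graded. The part of degree zero of $H^j(X\setminus\{0\},\mathcal O)$ is $\C$ for $j=0$ and vanishes for $j>0$. Therefore the inclusion $\mathcal K^\bullet\to\mathcal L^\bullet$ induces an isomorphism
\[
H^i(P_\B;\C)=H^i(U,\C_U)\ \xrightarrow{\ \sim\ }\ \mathbb H^i(U,\mathcal L^\bullet)_0 .
\]
The map $\C_U\to\mathcal L^\bullet$ factors through $\mathcal O_U$, and $H^i(U,\mathcal O_U)\to\mathbb H^i(U,\mathcal L^\bullet)$ preserves degrees. So $H^i(U,\mathcal O_U)_0$ surjects onto $H^i(P_\B;\C)$.

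For $i\ge1$ we have $H^i(U,\mathcal O_U)=H^{i+1}_\m(R_\B)$. For $i=0$ we have $H^0(U,\mathcal O_U)_0/\C=H^1_\m(R_\B)_0$, because $(R_\B)_0=\C$. This gives the inequality in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
The poset $P_\B$ is non-empty, so $i\ge0$. By Theorem~\ref{thm:top} we have $\depth R_\B\le i+1$. Theorem~\ref{thm:main}(2) gives the bound on the projective dimension. The last assertion follows since the order complex of $P_\B$ has dimension at most $n-2$.
\end{proof}

\begin{corollary}\label{cor:local}
Suppose that $\A$ is free. Let $W'$ be an irreducible parabolic subgroup of rank $r\ge2$, and suppose that the set $\B'$ of its hyperplanes in $\B$ is non-empty. Then:
\begin{enumerate}
\item the poset $P_{\B'}$, formed in $W'$, has reduced cohomology only in degree $r-2$;
\item the set $\B'$ is connected under adjacency.
\end{enumerate}
\end{corollary}

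\begin{proof}
Localizations of free arrangements are free, so we may assume that $W'=W$. Then (1) is Theorem~\ref{thm:intro2}. By Hartshorne's theorem (\cite{Ha}), the spectrum of a Cohen--Macaulay local ring is connected in codimension one. By Lemma~\ref{lem:glue}, two components $Y_H$ and $Y_{H'}$ meet in codimension one exactly when $H$ and $H'$ are adjacent. This proves (2).
\end{proof}

\section{Types $A$ and $D$, and ideal arrangements}\label{sec:ex}

In type $A_n$ we take $V=\{x_1+\dots+x_{n+1}=0\}$ and $H_{ij}=\{x_i=x_j\}$. We regard $\A$ and $\B$ as complementary graphs on $\{1,\dots,n+1\}$. Let $\Sigma_\B$ be the simplicial complex whose facets are the complements of the edges of $\B$.

\begin{proposition}\label{prop:A}
In type $A_n$, the ring $R_\B$ is the Stanley--Reisner ring of $\Sigma_\B$:
\[
R_\B\cong\C[y_1,\dots,y_{n+1}]\Big/\bigcap_{ij\in\B}(y_i,y_j).
\]
\end{proposition}

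\begin{proof}
Let $z\in N$ be the tuple that equals $x_i=x_j$ on $H_{ij}$. Two edges of a triangle share a vertex, so $z\in R$. The elements $y_k=x_k-z$ have sum $-(n+1)z$, so they generate the subalgebra $S[z]$ of $R$. The induced map from the polynomial ring $\C[y_1,\dots,y_{n+1}]$ onto $\C[H_{ij}]$ has kernel $(y_i,y_j)$. It therefore suffices to show that $S[z]=R$.

The ring $S[z]$ is the Stanley--Reisner ring of the complex of all sets with at most $n-1$ elements. Its Hilbert series is
\[
\frac{1-(n+1)t^n+nt^{n+1}}{(1-t)^{n+1}}=\frac{1+t+\dots+t^{n-1}-nt^n}{(1-t)^n}.
\]
By \eqref{eq:hilb} with $\A=\emptyset$ and $e_i=i$, this is also the Hilbert series of $R$.
\end{proof}

The ideal in Proposition~\ref{prop:A} is the Alexander dual of the edge ideal $I(\B)=(y_iy_j\mid ij\in\B)$. By the theorem of Eagon and Reiner (\cite{EaR}) in the form given by Terai (\cite{Te}), the projective dimension of $R_\B$ over $\C[y_1,\dots,y_{n+1}]$ is the regularity of $I(\B)$. So Theorem~\ref{thm:main} becomes
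\[
\pd_S\Omega^1(\A)=\reg I(\B)-2 .
\]
Fr\"oberg's theorem (\cite{Fr}) says that the right-hand side vanishes if and only if the graph $\A$ is chordal. Stanley's theorem says the same of the left-hand side.

Moreover, $P_\B$ is the opposite of the poset of non-empty faces of $\Sigma_\B$, and passing to an irreducible parabolic subgroup amounts to passing to a link. Thus in type $A$ the condition of Corollary~\ref{cor:local}(1) is Reisner's criterion (\cite{Re}), and it is sufficient as well as necessary.

\begin{example}
In type $D_4$ let $\B$ consist of the hyperplanes of
\[
\beta_1=x_1-x_2,\qquad\beta_2=x_2-x_3,\qquad\beta_3=x_3-x_4 .
\]
This set is connected under adjacency. Let $P^{(k)}\subset P_\B$ consist of the subgroups containing the reflection in $\beta_k$. The posets $P^{(k)}$, $P^{(1)}\cap P^{(2)}$ and $P^{(2)}\cap P^{(3)}$ have least elements, so they are contractible. The poset $P^{(1)}\cap P^{(3)}$ consists of the stabilizers of $(1,1,1,1)$ and $(1,1,-1,-1)$, and only the first lies in $P^{(2)}$. So $P^{(1)}\cup P^{(2)}$ and $P^{(3)}$ are contractible, and their intersection has two contractible components. Hence $P_\B$ has the homotopy type of a circle, and $\W\setminus\B$ is not free.

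It follows that no free subarrangement in types $D_n$, $E_6$, $E_7$, $E_8$ omits exactly such a triple from a parabolic subsystem of type $D_4$.
\end{example}

Finally, we apply the results in the opposite direction to the ideal arrangements, which are free by \cite{ABCHT}.

\begin{corollary}
Let $\Phi$ be an irreducible crystallographic root system of rank $n\ge2$ and Coxeter number $h$. Let $I\subsetneq\Phi^+$ be a lower ideal, and let $\B$ be the set of hyperplanes of the roots in $\Phi^+\setminus I$. Then $R_\B$ is Cohen--Macaulay, with
\[
\Hilb(R_\B;t)=\frac1{(1-t)^{n-1}}\sum_{\beta\in\Phi^+\setminus I}t^{\,h-1-\mathrm{ht}(\beta)},
\]
and $P_\B$ has reduced cohomology only in degree $n-2$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and \ref{thm:intro2}, only the formula needs proof. By \cite{ABCHT}, the number of roots of height $k\geq1$ in $I$ is the number of exponents $d_i\ge k$. The same holds for $\Phi^+$ and the $e_i$, and $e_n=h-1$. Since
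\[
t^{e_n-d}-t^{e_n}=(1-t)\sum_{k=1}^dt^{e_n-k},
\]
the formula follows from \eqref{eq:hilb}.
\end{proof}

\end{document}
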